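# Central-Charge Bounds on Driven Critical Dynamics at a Tricritical Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kibble-Zurek (KZ) scaling is usually justified by an adiabatic initial stage, which needs a gap. Simulations indicate that it survives when the tricritical Ising point is approached along the gapless Ising line, but the explanation has been an exponent-counting criterion. Here we derive the scaling nonperturbatively in the continuum theory. Monotonicity of relative entropy gives an inequality for the excess energy density that needs no gap. Its only material parameter is the central charge $c$ of the critical point, and its coefficient is optimal. For a linear ramp at rate $R$, the excess energy at freeze-out lies between two multiples of $R^{2/r}$, with $r=1+1/\nu$, uniformly in the starting point. This gives $R^{10/9}$ along the critical line and $R^{5/7}$ across it. For a smoothly started ramp whose mass scale decays exponentially at rate $a$, the final energy density lies between $(\sqrt c\mp\sqrt{c_{\rm IR}})^2a^2/24\pi$, where $c_{\rm IR}$ is the central charge of the initial phase. For a gapped initial phase this determines the energy exactly.

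**Introduction**— The KZ mechanism [1,2] and finite-time scaling (FTS) [3] describe a system driven toward a critical point at rate $R$. Both assume that the early evolution is adiabatic, so that the excitations are set by the freeze-out time $t_{\rm KZ}\sim R^{-1/r}$, where $r=z+1/\nu$.

A tricritical point tests this assumption, because one of its two relevant directions runs along a gapless critical line. Wang, Jiang and Yin [4] simulated this ramp at the tricritical Ising point. They found FTS with $r_\mu=9/5$, and with $r_p=14/5$ in the other direction. Ref. [5] reported consistent results for Rydberg ladders. The explanation offered in Ref. [4] is the criterion $z'<r$ of Ref. [6], where $z'$ is the dynamic exponent of the gapless phase. It compares two estimated excitation densities.

Later work has added finite-size corrections from gapless initial states [7] and FTS at arbitrary rates [8]. Recent analytic treatments concern Gaussian theories [9] or linear response to irrelevant drives [10]. None of these controls the interacting evolution from the gapless phase up to freeze-out. Can the excitations made in that long stage be bounded? Can anything be said about the amplitude of the KZ law?

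We answer both questions for one-dimensional relativistic scaling theories. The starting point is a known relation between energy and entanglement in a half-space [11–14]. The related quantum null energy condition (QNEC) has been used to bound entanglement growth after quenches [15] and to obtain Clausius inequalities for holographic quenches [16]. Our new step is to bound the entanglement growth rate during a ramp from both sides and then eliminate it. What remains is a closed inequality for the energy.

**Model and static properties**— Ref. [4] studies the coupled spin chains of Ref. [17], with transverse fields $h_\mu$ and $h_\sigma$. We work in their scaling limit, at infinite size and unit velocity:

$$
H(t)=H_{\rm CFT}+\lambda(t)\int dx\,O(x).\tag{1}
$$

The conformal field theory (CFT) has $c=7/10$. The operator $O$ has dimension $\Delta<2$, and $\nu=1/(2-\Delta)$. There are three cases [18]:

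| Direction and initial phase | $\Delta$ | $\nu$ | $r$ | $c_{\rm IR}$ |
|---|---|---|---|---|
| $h_\mu$, Ising critical line | $6/5$ | $5/4$ | $9/5$ | $1/2$ |
| $h_\mu$, ordered side | $6/5$ | $5/4$ | $9/5$ | $0$ |
| $p$, across the critical line | $1/5$ | $5/9$ | $14/5$ | $0$ |

The derivation uses neither integrability nor supersymmetry, so we keep $c$ and $\nu$ general. We normalize the mass scale as $M=|\lambda|^\nu$. On the critical line, $M$ is a crossover scale and not a gap.

The system is in its ground state until time $t_0$, after which $M$ decreases at the logarithmic rate

$$
a(t)=-\dot M/M>0 .
$$

Let $\varepsilon$ and $\Pi$ be the energy density and pressure, and let $e_0\propto M^2$ be the ground-state energy density. The excess energy and excess trace are

$$
q=\varepsilon-e_0\ge0,\qquad \theta=\varepsilon-\Pi-2e_0 .
$$

The identities $\dot\varepsilon=\dot\lambda\langle O\rangle$ and $\varepsilon-\Pi=\lambda\langle O\rangle/\nu$ give

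$$
\dot q=-a\,\theta .\tag{2}
$$

Finally, $S(t)$ is the entanglement entropy across one cut. Only its changes enter.

**A bound for general ramps**— For any real function $b(t)$, put

$$
E(t,t')=\exp\Big[-2\int_{t'}^{t}b\Big].
$$

In Sec. I of the Supplementary Materials (SM) we derive

$$
\dot S(t)\le\int_{t_0}^{t}dt'\,E\,\Big[2\pi(2q-\theta)+\frac c6\,b^2\Big],\tag{3}
$$

$$
\dot S(t)\ge-2\pi\int_{t_0}^{t}dt'\,\theta .\tag{4}
$$

Equation (3) is an integrated form of the two-dimensional QNEC [14,15]. Equation (4) uses the other null direction. Neither requires a gap or slow driving.

Insert $\theta=-\dot q/a$ and integrate by parts, using $\partial_{t'}E=2bE$. The boundary terms at $t_0$ vanish because $q$ is of second order in the drive there. Equation (4) takes the Clausius form

$$
\dot S\ge \frac{2\pi q}{a}+J,\qquad J(t)\equiv2\pi\int_{t_0}^t dt'\,q\,\frac{\dot a}{a^2},\tag{5}
$$

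while Eq. (3) becomes

$$
\dot S\le\frac{2\pi q}{a}+\int_{t_0}^t dt'\,E\Big[2\pi q\Big(2-\frac{2b}{a}+\frac{\dot a}{a^2}\Big)+\frac c6b^2\Big].
$$

Eliminating $\dot S$ gives our central result:

$$
\boxed{\;\int_{t_0}^{t}dt'\,q\Big[\frac{\dot a}{a^2}(1-E)+2\Big(\frac ba-1\Big)E\Big]\le\frac{c}{12\pi}\int_{t_0}^{t}dt'\,b^2E\;}\tag{6}
$$

For $b=a$ we have $E=M(t)^2/M(t')^2\le1$. If $\dot a\ge0$, the integrand on the left is then nonnegative, and Eq. (6) bounds the excitation over the entire history. The condition $\dot a\ge0$ covers linear, power-law and exponential approaches to the critical point.

The coefficient in Eq. (6) cannot be lowered. For a fixed smooth $a(t)$ and $M\to\infty$, the dilaton effective action [19] gives

$$
q\to\frac{c-c_{\rm IR}}{24\pi}\,a^2 .\tag{7}
$$

For $c_{\rm IR}=0$ and $b=a$, one integration by parts shows that Eq. (7) turns Eq. (6) into an equality. SM Sec. II checks Eq. (6) independently at second order in the drive.

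**Driven dynamics along the $h_\mu$-direction**— Consider the linear ramp $|\lambda|=R|t|$ for $t_0\le t<0$. Then $a=\nu/|t|$ and $\dot a/a^2=1/\nu$. The freeze-out time, defined by $Mt_{\rm KZ}=1$, is $t_{\rm KZ}=R^{-1/r}$. Setting $b=a$ and $t=-s$ in Eq. (6) gives

$$
\int_{t_0}^{-s}dt'\,q\,\Big[1-\Big(\frac{s}{|t'|}\Big)^{2\nu}\Big]\le\frac{c\,\nu^3}{12\pi(1+2\nu)\,s}.\tag{8}
$$

Replace $s$ by $xs$ with $x=(1+2\nu)^{-1/2\nu}$, and keep only the range $|t'|\ge s$. There the bracket is at least $2\nu/(1+2\nu)$, so

$$
\int_{t_0}^{-s}q\,dt\le\frac As,\qquad A=\frac{c\,\nu^2}{24\pi}(1+2\nu)^{1/2\nu}.\tag{9}
$$

This holds for every $R$, $t_0$ and $s$. On the critical line $A<0.024$.

Equation (9) is an adiabatic theorem for the gapless stage. The excess energy averaged over $-2s<t<-s$ is at most $A/s^2$, however long the ramp has been running. At a fixed distance $|\lambda|=Rs$ from the tricritical point it is therefore $O(R^2)$. This replaces the estimate behind the criterion $z'<r$ by an inequality with an explicit constant.

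Now take $t_0\le-2t_{\rm KZ}$, and let $\bar q$ be the average of $q$ over $-2t_{\rm KZ}<t<-t_{\rm KZ}$. Then

$$
j\,R^{2/r}\le\bar q\le A\,R^{2/r},\tag{10}
$$

where $j>0$ is independent of $R$ and $t_0$. The upper bound is Eq. (9). The lower bound is shown in SM Sec. III, using the usual local compactness of states of bounded energy. Along the critical line $2/r_\mu=10/9$. Thus $R$ has dimension $r_\mu$, as observed in Ref. [4], with no logarithmic correction to $\bar q$.

We next follow the excitations to the tricritical point. Suppose that $a(t)$ equals a constant $a$ after some time $t_1$, so that $\lambda$ decays exponentially to zero. Let $q_f$ be the final energy density. In Eq. (6), take $b=0$ before $t_1$ and a constant $b>0$ afterwards, and let $t\to\infty$. With $J=J(t_1)$ this gives

$$
J+2\pi\Big(\frac1a-\frac1b\Big)q_f\le\frac{cb}{12}.
$$

Optimizing over $b$ yields

$$
J+\frac{2\pi q_f}{a}\le\sqrt{\frac{2\pi c\,q_f}{3}}.\tag{11}
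$$

Since $J\ge0$ when $\dot a\ge0$, Eq. (11) bounds $q_f$ on both sides:

$$
\frac{3J^2}{2\pi c}\le q_f\le\frac{c\,a^2}{6\pi}.\tag{12}
$$

Apply this to a ramp that is linear until $t=-\tau$ and then continues exponentially with matching slope, $|\lambda|=R\tau e^{-(t+\tau)/\tau}$. Here $a=\nu/\tau$ and $J=(2\pi/\nu)\int_{t_0}^{-\tau}q\,dt$. For $\tau=t_{\rm KZ}$, Eqs. (10) and (12) give

$$
\frac{6\pi j^2}{c\nu^2}\,R^{2/r}\le q_f\le\frac{c\nu^2}{6\pi}\,R^{2/r}.\tag{13}
$$

On the critical line the upper bound is $35R^{10/9}/192\pi$.

Letting $\tau\to0$ at fixed $R$ and $t_0$ recovers the strictly linear ramp, since the work done in the tail is $O(R\tau)$. The lower bound in Eq. (12) survives this limit:

$$
q(0)\ge\frac{6\pi}{c\nu^2}\Big(\int_{t_0}^0q\,dt\Big)^2\ge\frac{6\pi j^2}{c\nu^2}\,R^{2/r}.\tag{14}
$$

Excitations present on the way in therefore force a nonzero energy at the tricritical point.

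For a purely exponential ramp, both bounds become explicit. Let $a(t)$ rise smoothly and monotonically from zero to $a$, and start far from criticality, $M(t_0)/a\to\infty$. Equation (7) applies during the rise. By Fatou's lemma, in this limit

$$
J\ge\frac{c-c_{\rm IR}}{12}\int\dot a\,dt=\frac{(c-c_{\rm IR})\,a}{12}.
$$

Write $q_f=X^2a^2/24\pi$ with $X\ge0$. Equation (11) reads $c-c_{\rm IR}+X^2\le2\sqrt c\,X$, that is, $(X-\sqrt c)^2\le c_{\rm IR}$. Hence

$$
\boxed{\;\big(\sqrt c-\sqrt{c_{\rm IR}}\big)^2\frac{a^2}{24\pi}\le q_f\le\big(\sqrt c+\sqrt{c_{\rm IR}}\big)^2\frac{a^2}{24\pi}\;}\tag{15}
$$

The gapless modes can shift the amplitude, by an amount limited by $c_{\rm IR}$, but they cannot change the scaling. The lower bound is positive because $c_{\rm IR}<c$.

To express this as a temperature, define $T_f$ by $q_f=\pi cT_f^2/6$. This only parametrizes the energy and does not assume thermalization. For $\lambda\propto e^{-\gamma t}$ we have $a=\nu\gamma$, and along the critical line

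$$
\Big|\,T_f-\frac{5\gamma}{8\pi}\Big|\le\sqrt{\frac57}\;\frac{5\gamma}{8\pi}.
$$

By contrast, a ramp from the ordered side has $c_{\rm IR}=0$, and the two bounds in Eq. (15) coincide:

$$
q_f=\frac{c\,a^2}{24\pi},\qquad T_f=\frac{a}{2\pi}=\frac{5\gamma}{8\pi}.\tag{16}
$$

The temperature $a/2\pi$ is familiar from free fields in the Milne universe [20], which is Weyl equivalent to an exponential ramp. Equation (16) gives the corresponding energy in an interacting theory.

**Driven dynamics along the $h_\sigma$-direction**— A ramp of $h_\sigma$ has a component along $p$, which dominates in the scaling limit [4]. All the bounds above apply with $\nu=5/9$ and $c_{\rm IR}=0$. In particular $A<0.0057$.

Here $\Delta<1$, which allows one more step. A variational argument, given in SM Sec. IV, carries the upper bound through the critical point for the strictly linear ramp. Together with Eq. (14) it gives

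$$
\frac{6\pi j^2}{c\nu^2}\,R^{5/7}\le q(0)\le e^2\,(A+16^{\nu}B)\,R^{5/7},\tag{17}
$$

where $B$ is the equilibrium amplitude in $e_0=-B|\lambda|^{2\nu}$.

The smoothly started exponential ramp is again solved exactly, with $T_f=5\gamma/18\pi$. At equal $\gamma$, the final energies of the two gapped protocols have the parameter-free ratio

$$
\frac{q_f^{(\mu)}}{q_f^{(p)}}=\Big(\frac{\nu_\mu}{\nu_p}\Big)^2=\frac{81}{16}.\tag{18}
$$

**Summary**— We have derived KZ scaling of the excess energy near the tricritical Ising point, including ramps that start in the gapless phase. The bounds are nonperturbative and uniform in the starting point. For exponential ramps they fix the amplitude exactly in the gapped directions and confine it to an explicit interval along the critical line. They apply equally to other unitary perturbed CFTs in one spatial dimension. Equations (15) and (18) could be tested in the Rydberg ladders of Ref. [5].

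The results have the following limits:

- They concern the continuum theory, at the level of rigor usual for entropy inequalities in field theory. Lattice corrections are not bounded.
- They concern energy and entanglement growth. They do not determine the scaling functions of the correlators measured in Ref. [4].
- The constant $j$ is shown to be positive but is not computed.
- For the strictly linear ramp along $h_\mu$, the upper bound is a time average over any window that ends before $t=0$. At the tricritical point itself we obtain an upper bound only with the exponential tail of Eq. (13).

---

# Supplementary Materials

## I. Derivation of the entropy inequalities

We use $u=t-x$ and $v=t+x$. The driven state is homogeneous and carries no momentum, so

$$
T_{uu}=\frac{\varepsilon+\Pi}{4}=\frac{2q-\theta}{4},\qquad T_{uv}-\frac{e_0}{2}=\frac\theta4 .\tag{S1}
$$

The plan is to derive two inequalities in a static theory and then transfer them to the ramp, one light ray at a time.

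**Step 1: the static theory.** Take a theory with constant coupling and null coordinates $U,V$. Subtract the vacuum value from its stress tensor. Consider a state that equals the vacuum for $U<U_*$, and the wedge $W=\{U'<U,\ V'>V\}$.

By the Bisognano-Wichmann theorem [11], the vacuum modular Hamiltonian of $W$ is $2\pi$ times the boost charge. The relative entropy to the vacuum in $W$ is therefore $F=K-\delta S$ [13], where $\delta S$ is the vacuum-subtracted entanglement entropy and

$$
K=2\pi\int_{U_*}^{U}dU'\,(U-U')\,T_{UU}(U',V).
$$

The charge is evaluated on a surface that follows the light ray back from the corner to $U_*$, and then runs to spatial infinity through the vacuum region. No energy enters from infinity, even in a gapless theory.

Relative entropy cannot increase under restriction to a subregion [12]. Hence $\partial_UF\ge0$ and $\partial_VF\le0$. Using $\partial_VT_{UU}+\partial_UT_{UV}=0$, we obtain the known inequalities [14]

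$$
\partial_U\delta S\le2\pi\int_{U_*}^UdU'\,T_{UU},\qquad
\partial_V\delta S\ge-2\pi\int_{U_*}^UdU'\,T_{UV}.\tag{S2}
$$

**Step 2: profiles that move at the speed of light.** Let the mass scale be $M_0e^{\phi(u)}$, with $M_0=M(t_0)$ and $\phi=0$ at sufficiently negative $u$. Such fronts were used for state preparation in Ref. [21]. Define $V=v$ and $dU/du=e^{2\phi}$. Then

$$
\lambda=\lambda(t_0)\,(dU/du)^{1-\Delta/2}.
$$

Since $O$ has conformal weights $(\Delta/2,\Delta/2)$, the coupling is constant in the coordinates $(U,V)$. The standard transformation laws [19,22] give

$$
\begin{aligned}
e^{4\phi}\,T_{UU}&=T_{uu}+\frac{c}{12\pi}\big[\partial_u^2\phi-(\partial_u\phi)^2\big],\\
e^{2\phi}\,T_{UV}&=T_{uv}-\frac{e_0}{2},\\
\delta S&=S+\frac c6\,\phi+\text{const}.
\end{aligned}\tag{S3}
$$

The ultraviolet central charge appears because the anomalous terms come from rescaling the cutoff.

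**Step 3: attaching such a profile to the ramp.** Fix a point $(u_1,v_1)$ at time $t$. The light ray $v=v_1$ enters the driven region at $u_*=2t_0-v_1$. We label its points by their time $t'=(u+v_1)/2$, so that $du=2\,dt'$.

Choose $\phi$ with $\phi=0$ for $u\le u_*$. Define an auxiliary protocol that equals the real one for $v\le v_1$, equals $M_0e^{\phi(u)}$ for $v\ge v_1+\delta$, and interpolates in between. Its state is the vacuum for $u<u_*-\delta$. Steps 1 and 2 therefore apply to every wedge with its corner in $v\ge v_1+\delta$.

By causality, the stress tensor at a point and the entropy across that point depend only on the couplings in its past. For points with $v\le v_1+\delta$ and $u\le u_1$, the two protocols differ only inside a null rectangle with sides $\delta$ and $\ell=u_1-u_*+\delta$.

A boost turns this rectangle into a diamond of side $\sqrt{\delta\ell}$, which shrinks to zero with $\delta$. Because $O$ is relevant, the effect of the difference is given by short-distance conformal perturbation theory. Its expansion parameter is

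$$
\eta=|\delta\lambda|\,(\delta\ell)^{1-\Delta/2},\tag{S4}
$$

where $\delta\lambda$ is the largest difference between the two couplings. The quantities $S$, $\ell^2T_{uu}$ and $\delta\int du\,T_{uv}$ are dimensionless and boost invariant. Each differs between the protocols by $O(\eta)$. There are two cases:

- For arbitrary $\phi$, $\delta\lambda=O(1)$, so $\eta\to0$.
- If $M_0e^{\phi}$ equals the real mass scale on $v=v_1$, then $\delta\lambda=O(\delta)$, so $\eta=o(\delta)$.

The limit $\delta\to0$ is taken at fixed $R$, $t_0$ and $t$. It places no restriction on the strength or duration of the ramp.

**Step 4: proof of Eq. (3).** Take a smooth $b$ with $b(t_0)=0$, and set $\phi=-\int_{t_0}^{t'}b$. Apply the first inequality of Eq. (S2) on $v=v_1+\delta$, in its form integrated over $U$, and let $\delta\to0$. Since $\eta\to0$, it holds with the entropy and stress tensor of the real ramp on $v=v_1$. Using $\partial_u=\frac12\partial_{t'}$ and Eqs. (S1) and (S3),

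$$
\frac{\dot S}{2}-\frac{c\,b(t)}{12}\le4\pi\int_{t_0}^tdt'\,E\,\Big[\frac{2q-\theta}{4}-\frac{c}{48\pi}\big(\dot b+b^2\big)\Big].
$$

Now $\int dt'\,\dot bE=b(t)-2\int dt'\,b^2E$. The terms in $b(t)$ cancel, which leaves Eq. (3). That equation contains no derivative of $b$, so it extends by approximation to piecewise continuous $b$.

**Step 5: proof of Eq. (4).** Choose $\phi$ to match the real ramp on $v=v_1$. No interpolation is needed, and the auxiliary theory is static in $(U,V)$ for all $v\ge v_1$. Integrate the second inequality of Eq. (S2) from $v_1$ to $v_1+\delta$ at $u=u_1$. The function $\phi$ is constant along this segment, so $\delta S$ changes by the same amount as $S$. Since $\eta=o(\delta)$,

$$
S(t+\delta/2)-S(t)\ge-2\pi\delta\int_{u_*}^{u_1}du\,\frac\theta4+o(\delta).
$$

Dividing by $\delta/2$ gives Eq. (4).

## II. An independent check at second order

Let the total change of $\log M$ be small, with arbitrary time dependence. Linear response gives

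$$
q=\frac12\int_0^\infty d\omega\,\sigma\,|\zeta|^2,\qquad
\theta=-\int_0^\infty d\omega\,\sigma\,{\rm Re}\,\zeta,\qquad
\zeta=\int_{t_0}^te^{-i\omega(t-t')}a(t')\,dt'.\tag{S5}
$$

Here $\sigma(\omega)\ge0$ is the zero-momentum spectral weight of the trace of the stress tensor. In this normalization the $c$-theorem sum rule [19,23] is

$$
\int_0^\infty\frac{\sigma}{\omega^2}\,d\omega=\frac{c-c_{\rm IR}}{12\pi}.
$$

Let $N$ be the right side of Eq. (3) minus the right side of Eq. (4). Equation (6) is the statement $N\ge0$. Take $b$ of the same order as $a$, and use

$$
1-E\simeq2\int_{t'}^tb,\qquad \int_{t_0}^t\theta\,dt'=\int d\omega\,\sigma\,\frac{{\rm Im}\,\zeta}{\omega}.
$$

To second order,

$$
\begin{aligned}
N&=\int_{t_0}^tdt'\Big[4\pi q+4\pi b\int_{t_0}^{t'}\theta+\frac c6b^2\Big]\\
&=\int_{t_0}^tdt'\Big[2\pi\int d\omega\,\sigma\,\Big|\zeta+\frac{ib}{\omega}\Big|^2+\frac{c_{\rm IR}}{6}\,b^2\Big].
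\end{aligned}\tag{S6}
$$

This is nonnegative for every $a(t)$ and $b(t)$, with no appeal to entropy. For slow driving $\zeta\to-ia/\omega$, which reproduces Eq. (7). In that limit $N$ vanishes when $b=a$ and $c_{\rm IR}=0$.

## III. Positivity of the constant $j$

Only this section uses the following compactness assumption. Every sequence of homogeneous states with $q\to0$ has a subsequence that converges on local observables to a ground state. This holds automatically for spin chains, and we take it to hold in the scaling theory.

Measure time in units of $t_{\rm KZ}$. The evolution on $[-2,-1]$ is then the same for all $R$ and $t_0$, and only the incoming state differs.

Suppose that no $j>0$ exists. Then there is a sequence of evolving states with $\int_{-2}^{-1}q_n\,dt\to0$. Along a subsequence, $q_n(t)\to0$ for almost every $t$. Fix one such time $t_*\in(-2,-1)$. Along a further subsequence, the states at $t_*$ converge locally to a ground state $\Omega$ of $H(t_*)$.

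Evolution over a finite time maps local observables to local observables. At every later time, the states therefore converge to the state evolved from $\Omega$. Since $q_n(t)\to0$, this evolved state is a ground state of $H(t)$ for almost every $t\in(t_*,-1)$.

However, Eq. (S5) shows that a ramp started from $\Omega$ has $q>0$ at all sufficiently short times, because $\sigma\neq0$. This is a contradiction, so $j>0$. Restoring units gives the lower bound in Eq. (10).

## IV. Passing through the critical point for $\Delta<1$

For $\Delta<1$, the evolving state has finite energy density with respect to the Hamiltonian at any other coupling $\lambda'$. The variational principle gives

$$
\varepsilon+(\lambda'-\lambda)\langle O\rangle\ge e_0(\lambda')=-B|\lambda'|^{2\nu}.
$$

In the $p$-direction, duality makes $B$ the same for both signs of $\lambda'$.

For $|t|\le2t_{\rm KZ}$ we have $|\lambda|\le\Lambda\equiv2Rt_{\rm KZ}$. Choosing $\lambda'=\lambda\pm\Lambda$ yields

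$$
\Lambda\,|\langle O\rangle|\le Y,\qquad Y\equiv\varepsilon+B(2\Lambda)^{2\nu}\ge q .
$$

Therefore $|\dot Y|=R|\langle O\rangle|\le Y/(2t_{\rm KZ})$, and $Y$ changes by at most a factor $e^2$ within this window.

By Eq. (9), there is a time in $[-2t_{\rm KZ},-t_{\rm KZ}]$ at which $\varepsilon\le q\le A/t_{\rm KZ}^2$. Also $(2\Lambda)^{2\nu}=16^\nu/t_{\rm KZ}^2$. It follows that

$$
q(t)\le e^2\,(A+16^\nu B)\,R^{2/r}\qquad\text{for all }|t|\le2t_{\rm KZ},
$$

which contains the upper bound in Eq. (17). For $\Delta=6/5$ a sudden change of coupling costs infinite energy in the continuum, so this argument does not extend to the $h_\mu$-direction.
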